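# On the log-concavity of the noncentral Wishart distribution and of the Marcum $Q$-functions of matrix argument

Claude

*Autonomous unpublished manuscript*

*Abstract*—The log-concavity theory of the generalized Marcum $Q$-function rests on the noncentral chi-square distribution. We develop the corresponding theory for the noncentral Wishart distribution, in every dimension and for a mean of any rank. First, the Bessel function of matrix argument is shown to be log-concave, and the exact range of orders is found. It follows that a real or complex noncentral Wishart density is log-concave precisely when the central one is. We then determine how the two matrix versions of the Marcum function behave in the threshold and in the noncentrality matrix. In the complex case we prove that the ordered eigenvalues are jointly log-concave, and that the outage probability of each eigenmode is log-concave in the number of antennas. Two-sided tail bounds with vanishing relative error are derived. For Rician multiple-input multiple-output (MIMO) channels, the probability of no outage is log-concave in the rate and in the noise power, and a single fixed rate achieves at least a fraction $1/e$ of the ergodic rate. The energy efficiency is quasi-concave in the transmit power, as Belmega and Lasaulce conjectured for Rayleigh fading.

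## I. INTRODUCTION

The generalized Marcum $Q$-function

$$Q_\nu(a,b)=a^{1-\nu}\int_b^\infty t^\nu e^{-(t^2+a^2)/2}I_{\nu-1}(at)\,dt$$

originated in radar detection [1]. It describes the energy of a deterministic vector observed in Gaussian noise. Sun, Baricz and Zhou [2] studied its log-concavity in the threshold, the order and the noncentrality, and converted these properties into tight bounds. Related results were obtained in statistics by Das Gupta and Sarkar [3] and Finner and Roters [4], and further cases were settled by Yu [5]. A basic fact in this theory is that the noncentral chi-square density is log-concave when there are at least two degrees of freedom.

With several antennas at both ends of a link, the vector becomes an $n\times m$ Gaussian matrix $H$ with mean $M$. The energy becomes the noncentral Wishart matrix $W=H^*H$, whose distribution goes back to Anderson [6], Herz [7] and James [8]. Performance is now governed by probabilities such as

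$$\Pr(W\succeq B),\qquad \Pr(\lambda_k(W)>b),\qquad \Pr(\log\det(I+W)\ge R).\tag{1}$$

For complex matrices, the second of these can be written with determinants of Nuttall $Q$-functions [9], [10], which is one of the applications that motivated [2]. However, inequalities for the entries of a determinant say little about the determinant itself.

The earlier matrix results on log-concavity concern zero mean. Prékopa [11] observed that the central Wishart density is log-concave. Baslingker, Krishnapur and Madiman [12] treated the ordered particles of Coulomb gases, which include central Wishart eigenvalues, together with several discrete ensembles. For nonzero mean, monotonicity results are available [13], [14]. Prékopa's theorem can also be applied to the Gaussian law of $H$, but only for events that are convex in $H$, and the events in (1) are not.

The obstacle is the Bessel function of matrix argument in the density of $W$. In one dimension its log-concavity follows from the product over its real zeros. In higher dimensions it is a series of zonal polynomials, or an average of exponentials over a Stiefel manifold, and the latter form shows that it is log-*convex* as a function of $H$.

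This paper proves that it is nevertheless log-concave as a function of $H^*H$. The main consequences and companion results hold for an arbitrary mean.

1. For any covariance, the density of $W$ is log-concave if and only if $n\ge m+1$ in the real case, or $n\ge m$ in the complex case (Theorem 2).
2. For real and complex matrices, $\Pr(W\preceq B)$ is log-concave in the noncentrality matrix (Theorem 4).
3. For complex matrices with identity covariance, the ordered eigenvalues are jointly log-concave (Theorem 5). Both tails of each eigenvalue are also log-concave in $n$ (Theorem 6).

To our knowledge, these statements are new for every $m\ge2$.

Section II defines the functions under study. Section III treats the Bessel function and the Wishart density. Sections IV and V deal with the matrix and eigenmode Marcum functions, respectively. Bounds are given in Section VI and applications in Section VII, and Section VIII concludes. The longer proofs are in the appendices.

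The following notation is used throughout. We put $\theta=1/2$ in the real case and $\theta=1$ in the complex case, and

$$d=1+\theta(m-1).$$

The space of real symmetric, respectively complex Hermitian, $m\times m$ matrices is $\mathbb S$. Its positive semidefinite cone is $\mathbb S_+$, and $\preceq$ is the associated order. For a vector $x$, we write $|x|=\sum_i x_i$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The rising factorial is $(x)_j$, and $1/l!=0$ for negative integers $l$. Log-concave functions may vanish, and log-concave sequences have no internal zeros.

## II. PROBABILISTIC INTERPRETATIONS OF THE MARCUM FUNCTIONS OF MATRIX ARGUMENT

For $\nu>d-1$, the Bessel function of matrix argument is the entire function

$$F_\nu(X)={}_0F_1(\nu;X)=\sum_\kappa\frac{C_\kappa(X)}{(\nu)_\kappa\,|\kappa|!},\qquad (\nu)_\kappa=\prod_{i=1}^m\bigl(\nu-\theta(i-1)\bigr)_{\kappa_i}.\tag{2}$$

Here $\kappa$ runs over the partitions with at most $m$ parts. The $C_\kappa$ are the zonal polynomials, that is, the Jack polynomials of parameter $1/\theta$ in the eigenvalues of $X$. They have nonnegative coefficients and satisfy $\sum_{|\kappa|=j}C_\kappa(X)=(\operatorname{tr}X)^j$. For $A,X\in\mathbb S_+$ we write

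$$F_\nu(AX)=F_\nu(A^{1/2}XA^{1/2})=F_\nu(X^{1/2}AX^{1/2}).\tag{3}$$

Let $\Gamma_m(\nu)=\int_{\mathbb S_+}(\det X)^{\nu-d}e^{-\operatorname{tr}X}dX$. The noncentral Wishart density of order $\nu$ and noncentrality $A\in\mathbb S_+$ is

$$f_\nu(A,X)=\frac{(\det X)^{\nu-d}}{\Gamma_m(\nu)}\,e^{-\operatorname{tr}(A+X)}F_\nu(AX),\qquad X\succ0,\tag{4}$$

and is zero elsewhere. Its Laplace transform, for $Z\succeq0$, is [7], [8]

$$\int_{\mathbb S_+} e^{-\operatorname{tr}ZX}f_\nu(A,X)\,dX=\det(I+Z)^{-\nu}e^{-\operatorname{tr}AZ(I+Z)^{-1}}.\tag{5}$$

Suppose that $n\ge m$ and $H=M+G$, where the $n\times m$ matrix $G$ has density proportional to $e^{-\operatorname{tr}G^*G}$. Then $W=H^*H$ has density (4) with $\nu=\theta n$ and $A=M^*M$. A general covariance $\Sigma\succ0$ is obtained by the linear map $W\mapsto\Sigma^{1/2}W\Sigma^{1/2}$, which does not affect the log-concavity of the density.

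For $W$ with density (4), we define the *matrix Marcum functions*

$$\mathbf Q_\nu(A,B)=\Pr(W\succeq B),\qquad \mathbf P_\nu(A,B)=\Pr(W\preceq B).$$

When $m=1$, they equal $Q_\nu(\sqrt{2A},\sqrt{2B})$ and its complement. In the complex case with $\nu=n$, let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $W$. The *eigenmode Marcum functions* are

$$Q^{(k)}_n(A,b)=\Pr(\lambda_k>b),\qquad 1\le k\le m.$$

If $A$ has eigenvalues $a_1>\dots>a_m>0$ and $r=n-m$, the density of $(\lambda_1,\dots,\lambda_m)$ on $x_1>\dots>x_m>0$ is [8], [9]

$$\frac{\Delta(x)}{\Delta(a)}\det\bigl[x_j^{\,r}e^{-a_i-x_j}\phi_r(a_ix_j)\bigr]_{i,j=1}^m,\qquad \phi_r(z)=\sum_{l\ge0}\frac{z^l}{l!\,\Gamma(r+l+1)}.\tag{6}$$

We shall often use *Prékopa's theorem* [11]: if $g(x,y)$ is jointly log-concave, then $\int g(x,y)\,dy$ is log-concave in $x$. We also use the fact that an absolutely continuous weak limit of laws with log-concave densities has a log-concave density [15].

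## III. THE LOG-CONCAVITY OF THE BESSEL FUNCTION AND OF THE NONCENTRAL WISHART DENSITY

Our starting point is Kaneko's extension of the Selberg integral. We need the following case of it [16], [17, Ch. 13].

**Lemma 1** (Kaneko). *Let $N$ be a positive integer and $\alpha>-1$. Put $\nu=\theta(\alpha+m)$ and $b_N=\nu+\theta+N-1$. There is a constant $c_N>0$ such that, for all $X\in\mathbb S$,*

$$\sum_\kappa\frac{(-N)_\kappa(b_N)_\kappa}{(\nu)_\kappa}\frac{C_\kappa(X)}{|\kappa|!}=c_N\int_{1>u_1>\dots>u_N>0}\Delta(u)^{2/\theta}\prod_{l=1}^N u_l^{\alpha}\det(u_lI-X)\,du.\tag{7}$$

The observation behind the next theorem is that, for $\alpha\ge0$ and $X\preceq0$, the integrand of (7) is log-concave in $u$ and $X$ together. The condition $\alpha\ge0$ turns out to be exactly the right one.

**Theorem 1.** *Let $\nu>d-1$. If $\nu\ge\theta m$, then $F_\nu$ is log-concave on $\mathbb S_+$. For $m\ge2$, this condition is also necessary.*

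The proof of Theorem 1 is in Appendix A. It yields the matrix form of the basic fact about the noncentral chi-square density.

**Theorem 2.** *Let $\nu>d-1$. In both the real and the complex case, the following hold.*

(a) *For every $A\in\mathbb S_+$, the density $X\mapsto f_\nu(A,X)$ is log-concave if and only if $\nu\ge d$.*

(b) *For every $X\succ0$, the likelihood $A\mapsto f_\nu(A,X)$ is log-concave on $\mathbb S_+$ if $\nu\ge\theta m$. For $m\ge2$, this condition is also necessary.*

*Proof:* (a) Let $\nu\ge d$. Since $d\ge\theta m$ and $X\mapsto A^{1/2}XA^{1/2}$ is linear, Theorem 1 shows that $F_\nu(AX)$ is log-concave in $X$. The other factors of (4) are log-concave because $\log\det$ is concave. If $\nu<d$, the density is unbounded, whereas a log-concave probability density is bounded.

(b) The map $A\mapsto X^{1/2}AX^{1/2}$ is a linear bijection of $\mathbb S_+$. The claim follows from (3) and Theorem 1. ∎

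For $\nu=\theta n$, the condition in (a) reads $n\ge m+1$ in the real case and $n\ge m$ in the complex case. The condition in (b) reads $n\ge m$ in both. Thus, when the covariance is known, maximum likelihood estimation of $A$ from nonsingular Gaussian Gram matrices is a concave maximization problem.

Applying Prékopa's theorem to $f_\nu(A,X)\mathbf 1_{\mathcal C}(X,y)$ gives the form of Theorem 2 that is used below.

**Corollary 1.** *Let $W$ be noncentral Wishart of order $\nu\ge d$, with any noncentrality and covariance. If $\mathcal C\subseteq\mathbb S_+\times\mathbb R^q$ is convex, then $y\mapsto\Pr((W,y)\in\mathcal C)$ is log-concave. In particular, $t\mapsto\Pr(g(W)\ge t)$ is log-concave for every concave function $g$ on $\mathbb S_+$.*

## IV. THE LOG-CONCAVITY OF THE MATRIX MARCUM FUNCTIONS

### A. Log-concavity with respect to $B$

**Theorem 3.** *Let $A\in\mathbb S_+$. If $\nu\ge d$, then $\mathbf Q_\nu(A,B)$ and $\mathbf P_\nu(A,B)$ are log-concave in $B\in\mathbb S_+$. If $d-1<\nu<d$, then $\mathbf Q_\nu(A,B)$ is not.*

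*Proof:* The conditions $X\succeq B$ and $X\preceq B$ are convex in $(X,B)$, so the first claim follows from Corollary 1.

Now let $\nu<d$. Since $F_\nu\ge1$ on $\mathbb S_+$, we have $f_\nu(A,X)\ge e^{-\operatorname{tr}A}f_\nu(0,X)$. The central eigenvalue density is proportional to $\Delta(x)^{2\theta}\prod_i x_i^{\nu-d}e^{-x_i}$. Hence, for some $c>0$ and all small $b>0$,

$$1-\mathbf Q_\nu(A,bI)\ge c\,b^{\nu-d+1}.$$

Log-concavity would give $\mathbf Q_\nu(A,bI)\ge\mathbf Q_\nu(A,I)^b$ for $0<b<1$. The left side above would then be $O(b)$, which is a contradiction. ∎

### B. Log-concavity with respect to $A$

Here no condition on the order is needed beyond the existence of the density. The reason is that the distribution function in $B$ is also a tail integral in $A$ of a density of higher order.

**Theorem 4.** *For all $\nu>d-1$ and $B\succ0$, the function $A\mapsto\mathbf P_\nu(A,B)$ is log-concave on $\mathbb S_+$.*

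*Proof:* We first show that, for each $A$ and almost every $B\succ0$,

$$\mathbf P_\nu(A,B)=\int_{\mathbb S_+}f_{\nu+d}(A+S,B)\,dS.\tag{8}$$

A linear change of variables gives

$$\int_{\mathbb S_+}e^{-\operatorname{tr}ZS}dS=\Gamma_m(d)(\det Z)^{-d},\qquad Z\succ0.\tag{9}$$

Put $Y=Z(I+Z)^{-1}$. By (5), (9) and Tonelli's theorem, the Laplace transforms in $B$ of the left and right sides of (8) are

$$\frac{\Gamma_m(d)\,e^{-\operatorname{tr}AY}}{(\det Z)^{d}\det(I+Z)^{\nu}}\qquad\text{and}\qquad\frac{\Gamma_m(d)\,e^{-\operatorname{tr}AY}}{(\det Y)^{d}\det(I+Z)^{\nu+d}}.$$

These are equal, which proves (8).

Since $\nu+d\ge\theta m$, Theorem 2(b) shows that the integrand of (8) is log-concave in $(A,S)$. Fix $A_0,A_1\in\mathbb S_+$ and $0<s<1$. Prékopa's theorem gives

$$\mathbf P_\nu((1-s)A_0+sA_1,B)\ge\mathbf P_\nu(A_0,B)^{1-s}\,\mathbf P_\nu(A_1,B)^s$$

for almost every $B$. Both sides are continuous in $B$, so the inequality holds for every $B\succ0$. ∎

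*Remark 1:* For $m=1$, the function $\mathbf Q_\nu$ is also log-concave in $A$ [2, Theorem 4]. This property fails for matrices.

Take the complex case with $m=n=2$, $A=\operatorname{diag}(a_1,a_2)$, $M=A^{1/2}$ and $B=\operatorname{diag}(t,0)$, where $t>0$. Let $h_1,h_2$ be the columns of $H$. Then $W\succeq B$ means that the squared distance from $h_1$ to the span of $h_2$ is at least $t$. Conditioning on $h_2$ gives $\mathbf Q_2(A,B)=E\,q(a_1U)$, where $U=|H_{22}|^2/\|h_2\|^2$ and

$$q(x)=Q_1(\sqrt{2x},\sqrt{2t})=e^{-t}\bigl[1+tx+(t^2/4-t/2)x^2+O(x^3)\bigr].$$

The law of $U$ is a mixture of the beta laws with parameters $(1+L,1)$, where $L$ is Poisson with mean $a_2$. So $EU=1/2+a_2/6+O(a_2^2)$ and $EU^2=1/3+O(a_2)$, and

$$\log\mathbf Q_2(A,B)=-t+\frac{ta_1}{2}+\frac{ta_1}{6}\Bigl[a_2-\Bigl(1+\frac t4\Bigr)a_1\Bigr]+O(\|A\|^3).$$

This is strictly convex near the origin along every ray with $a_2>(1+t/4)a_1>0$.

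## V. THE LOG-CONCAVITY OF THE EIGENMODE MARCUM FUNCTIONS

Eigenvalues are nonlinear functions of $W$, and the law of $W$ is in general not unitarily invariant. Their joint log-concavity therefore does not follow from Theorem 2. In this section the matrices are complex, and we work from (6).

### A. Multivariate total positivity

A kernel $K(x,y)$ on a product of two subsets of $\mathbb R$ is *totally positive* if all its minors, with rows and columns taken in the same order, are nonnegative. Standard examples [18] are $x^y$ for $x>0$, and $c^{\,l-y}/(l-y)!$ on $\mathbb Z^2$ for $c>0$. The minors of $x^y$ are strictly positive. By the Cauchy–Binet formula, the same is true of $\phi_r(xy)$ on $(0,\infty)^2$ for $r>-1$.

A nonnegative function $g$ on a product of subsets of $\mathbb R$ is called MTP$_2$ if

$$g(x)g(y)\le g(x\vee y)\,g(x\wedge y),$$

where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. The strictly decreasing vectors are closed under these operations, and functions defined on them are extended by zero. We need the following known facts.

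**Lemma 2.**

(a) *Products of MTP$_2$ functions are MTP$_2$. Summing or integrating out variables preserves the property.*

(b) *Under an MTP$_2$ probability density, two coordinatewise nondecreasing functions have nonnegative covariance whenever it is defined.*

(c) *If $K$ is totally positive, then $(x,y)\mapsto\det[K(x_i,y_j)]$ is MTP$_2$ on pairs of strictly decreasing $m$-tuples.*

*Proof:* Part (a) and part (b), which is the FKG inequality, are in [19].

Each inequality in (c) involves finitely many rows and columns. After padding with zeros, we may therefore take $K$ to be a square matrix with nonnegative minors. By the theorems of Whitney and Loewner [20], such a matrix is a limit of products of nonnegative bidiagonal matrices. For a nonnegative bidiagonal matrix, $\det[K(x_i,y_j)]=\prod_iK(x_i,y_i)$, and each factor is MTP$_2$. The property passes to matrix products by the Cauchy–Binet formula and (a), and then to limits. ∎

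### B. Log-concavity with respect to $b$

The key step concerns the determinant in (6).

**Lemma 3.** *Let $r\ge0$ and $a_1>\dots>a_m>0$. Then $D_r(a,x)=\det[\phi_r(a_ix_j)]$ is log-concave in $x$ on the set $x_1>\dots>x_m>0$.*

The proof of Lemma 3 is in Appendix B. It shows that the Hessian of $\log D_r$ has nonnegative off-diagonal entries and nonpositive row sums, a criterion familiar from discrete convex analysis [21]. The row sums are controlled by the FKG inequality, which Perlman and Olkin [13] applied to eigenvalue densities in order to prove unbiasedness of tests.

**Theorem 5.** *For all $n\ge m$ and $A\in\mathbb S_+$, the vector $(\lambda_1,\dots,\lambda_m)$ has a log-concave density. Consequently, so does every nonzero linear combination of the ordered eigenvalues. For every $k$, both $Q_n^{(k)}(A,b)$ and $1-Q_n^{(k)}(A,b)$ are log-concave in $b\ge0$.*

*Proof:* Suppose that the eigenvalues of $A$ are positive and distinct. Then (6) is a positive multiple of

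$$\Delta(x)\,D_r(a,x)\prod_jx_j^re^{-x_j}.$$

By Lemma 3, every factor is log-concave on the convex set $x_1>\dots>x_m>0$. The law of the eigenvalues is absolutely continuous and depends weakly continuously on $A$, so the general case follows by approximation. The remaining claims follow from Prékopa's theorem. ∎

### C. Log-concavity with respect to $n$

The scalar Marcum function of integer order is a tail probability of a difference of two Poisson variables [22]. We extend this identity to all eigenmodes. Dualities of a similar kind between central continuous ensembles and discrete ensembles appear in [23].

Fix $b>0$ and $a_1>\dots>a_m>0$, and let $\pi_c(l)=e^{-c}c^l/l!$. For integers $y_1>\dots>y_m$, put

$$w(y)=\frac{\Delta(y)}{\Delta(a)}\det\Bigl[\sum_{l\in\mathbb Z}\pi_{a_i}(l)\,\pi_b(l-y_j)\Bigr]_{i,j=1}^m.\tag{10}$$

This function does not depend on $n$.

**Lemma 4.** *The function $w$ is a probability mass function. If $Y$ has law $w$ and $A$ has eigenvalues $a_1,\dots,a_m$, then the following hold for every $k$.*

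(a) *$Q_n^{(k)}(A,b)=\Pr(Y_k\ge m-n)$ for all integers $n\ge m$.*

(b) *The probability mass function of $Y_k$ is log-concave.*

The proof of Lemma 4 is in Appendix C. Part (b) is in the spirit of the results on marginals of discrete ensembles in [12].

**Theorem 6.** *Let $A\in\mathbb S_+$, $b>0$ and $1\le k\le m$. Each of the sequences*

$$Q_n^{(k)}(A,b),\qquad 1-Q_n^{(k)}(A,b),\qquad Q_{n+1}^{(k)}(A,b)-Q_n^{(k)}(A,b)$$

*is nonnegative and log-concave in $n=m,m+1,\dots$.*

*Proof:* By continuity in $A$, we may assume that its eigenvalues are positive and distinct. By Lemma 4(a), the three sequences are

$$\Pr(Y_k\ge m-n),\qquad \Pr(Y_k<m-n),\qquad \Pr(Y_k=m-n-1).$$

The third is log-concave by Lemma 4(b). The first two are convolutions of a log-concave sequence with the indicator of a half-line, so they are log-concave as well. ∎

*Remark 2:* Unlike Theorems 1–4, the results of this section rely on the determinant (6), which is special to complex matrices. We have not been able to prove the real analogue of Theorem 5.

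**Conjecture 1.** *The ordered eigenvalues of a real noncentral Wishart matrix with identity covariance and $n\ge m+1$ degrees of freedom are jointly log-concave.*

## VI. BOUNDS AND THEIR TIGHTNESS

The function $\mathbf Q_\nu$ is an integral over a cone of dimension $md$. For large thresholds, log-concavity allows this integral to be replaced by one value of its integrand, with an explicit error.

**Theorem 7.** *Let $\nu\ge d$, $A\in\mathbb S_+$ and $B\succ0$, and put*

$$\eta=\frac{m(\nu-d)+2\sqrt{m\operatorname{tr}AB}}{\lambda_{\min}(B)}.$$

*If $\eta<1$, then*

$$1\le\frac{\mathbf Q_\nu(A,B)}{\Gamma_m(d)\,f_\nu(A,B)}\le(1-\eta)^{-d}.\tag{11}$$

*The lower bound holds for every value of $\eta$.*

The proof of Theorem 7 is in Appendix D. For $B=bB_0$ with $B_0\succ0$ fixed, the relative errors of both bounds are $O(b^{-1/2})$ as $b\to\infty$.

Theorem 6 gives bounds of the interpolation and extrapolation type used in [2]. Let $P_n=1-Q_n^{(k)}(A,b)$ be the outage probability of the $k$th eigenmode. For $n\ge m$ and integers $1\le j\le J$,

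$$P_n^{\,1-j/J}P_{n+J}^{\,j/J}\le P_{n+j}\le P_n\left(\frac{P_{n+1}}{P_n}\right)^{j}.$$

Thus two consecutive array sizes bound the outage probability of every larger array with the same noncentrality.

## VII. APPLICATIONS

Consider a slowly fading Rician channel with $m$ transmit antennas and $n\ge m$ receive antennas. Its matrix is $H=M+G\Sigma^{1/2}$, with complex $G$, any line-of-sight matrix $M$ and any $\Sigma\succ0$. For an input covariance $K\in\mathbb S_+\setminus\{0\}$ and noise power $z>0$, the mutual information and the probability of no outage are

$$\mathcal I=\log\det\bigl(I+z^{-1}K^{1/2}WK^{1/2}\bigr),\qquad S(R,z)=\Pr(\mathcal I\ge R),$$

where $W=H^*H$. After transposing $H$, the same formulas cover isotropic inputs when the transmitter has the larger array, with $\Sigma$ describing receive correlation. In particular, uncorrelated Rician fading with isotropic input is covered for all antenna numbers.

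**Theorem 8.** *For this channel, the following hold.*

(a) *$S(R,z)$ is log-concave in $R$ for fixed $z$, and in $z$ for fixed $R$.*

(b) *The throughput $R\,S(R,z)$ has a unique maximizer $R>0$, and*

$$\max_R R\,S(R,z)\ge e^{-1}E\,\mathcal I.$$

*The constant $e^{-1}$ is best possible.*

(c) *For $R>0$ and a circuit power $p_0\ge0$, the energy efficiency $R\,S(R,1/p)/(p+p_0)$ is strictly log-concave in $\log p$. In particular, it is quasi-concave in $p>0$.*

*Proof:* (a) The function $\mathcal I$ is concave in $W$, so Corollary 1 gives log-concavity in $R$. For fixed $R$, the event $\mathcal I\ge R$ says that $W/z$ lies in a fixed convex set. The pairs $(W,z)$ with this property form a convex cone, and Corollary 1 applies again.

(b) The throughput is strictly log-concave and tends to zero at both ends of $(0,\infty)$. It therefore has a unique maximizer. The inequality follows from a classical argument in reliability theory [24]. Since $\mathcal I$ has a continuous distribution, $S(\mathcal I,z)$ is uniform on $(0,1)$. By Jensen's inequality,

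$$\log S(E\mathcal I,z)\ge E\log S(\mathcal I,z)=-1,$$

and we may take $R=E\mathcal I$. For the scalar Rayleigh channel with $\Sigma=K=1$, the maximal throughput is $\max_x e^{-x}\log(1+x/z)\le1/(ez)$. Since $zE\mathcal I\to1$ as $z\to\infty$, the constant is sharp.

(c) The function $\log S(R,z)$ is concave in $z$. It is strictly decreasing, because $W$ has a positive density on the open cone. Its composition with the strictly convex function $z=e^{-t}$ is therefore strictly concave. The function $-\log(e^t+p_0)$ is also concave, and the claim follows with $p=e^t$. ∎

With $M=0$, $\Sigma=I$, isotropic input and $p_0=0$, part (c) is Conjecture 4.3 of Belmega and Lasaulce [25]. They proved it for a single antenna at one end and in asymptotic regimes. For that zero-mean case, the argument above needs only the central Wishart density. Theorem 2 is what allows an arbitrary line of sight.

The same reasoning applies to several users. Suppose that the $m\le n$ transmit antennas are divided among users with fixed input covariances. A rate vector $(R_j)$ is supported when, for every set $T$ of users,

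$$\sum_{j\in T}R_j\le\log\det\bigl(I+z^{-1}K_T^{1/2}W_TK_T^{1/2}\bigr).$$

Here $W_T$ is the principal submatrix belonging to those users and $K_T$ is their block diagonal input covariance. These constraints are jointly convex in $W$ and the rates. By Corollary 1, the probability that all of them hold is log-concave in the rate vector. Hence, at every common outage level, the rate region of this Rician multiple-access channel is convex without time sharing.

## VIII. CONCLUSION

The noncentral Wishart density is log-concave under exactly the same condition as the central one, for every mean and covariance. This follows from a sharp log-concavity theorem for the Bessel function of matrix argument. Of the four scalar log-concavity properties of $Q_\nu$ and $1-Q_\nu$ in the squared threshold and the squared noncentrality, three extend to matrix arguments and the fourth fails. For complex matrices, the ordered spectrum is jointly log-concave, and both tails of each eigenvalue are log-concave in the number of antennas. The corresponding questions for the eigenvalues of real matrices remain open.

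## APPENDIX A
### PROOF OF THEOREM 1

Suppose that $\nu\ge\theta m$, and apply Lemma 1 with $\alpha=\nu/\theta-m\ge0$. For $X\in\mathbb S_+$, let $G_N(X)$ be the value of (7) at $-X/(Nb_N)$. Then

$$G_N(X)=c_N\int_{1>u_1>\dots>u_N>0}\ \prod_{l<l'}(u_l-u_{l'})^{2/\theta}\prod_{l=1}^Nu_l^\alpha\det\Bigl(u_lI+\frac{X}{Nb_N}\Bigr)du.$$

The domain of $(u,X)$ is convex. Each factor is either a nonnegative power of a positive linear function, or the determinant of a positive definite matrix that depends linearly on $(u,X)$. The integrand is thus jointly log-concave. By Prékopa's theorem, $G_N$ is log-concave on $\mathbb S_+$.

For a box $(i,j)$ in the diagram of $\kappa$, put $c_{ij}=j-1-\theta(i-1)$, so that $(x)_\kappa=\prod_{(i,j)\in\kappa}(x+c_{ij})$. The series in (7) becomes

$$G_N(X)=\sum_\kappa\rho_N(\kappa)\frac{C_\kappa(X)}{(\nu)_\kappa|\kappa|!},\qquad \rho_N(\kappa)=\prod_{(i,j)\in\kappa}\Bigl(1-\frac{c_{ij}}N\Bigr)\Bigl(1+\frac{c_{ij}}{b_N}\Bigr).$$

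For fixed $\kappa$, we have $\rho_N(\kappa)\to1$ as $N\to\infty$. If $\kappa_1>N$, the box $(1,N+1)$ makes $\rho_N(\kappa)$ vanish. Otherwise $-m\le c_{ij}\le N$ for every box. Since $b_N\ge N$, it follows in both cases that $|\rho_N(\kappa)|\le(m+1)^{2|\kappa|}$.

The series is therefore dominated by that of $F_\nu((m+1)^2X)$, and $G_N(X)\to F_\nu(X)$. A pointwise limit of log-concave functions is log-concave, which proves sufficiency.

For necessity, let $m\ge2$. The zonal polynomials of degree two are

$$C_{(2)}(X)=\frac{\theta(\operatorname{tr}X)^2+\operatorname{tr}X^2}{1+\theta},\qquad C_{(1,1)}(X)=\frac{(\operatorname{tr}X)^2-\operatorname{tr}X^2}{1+\theta}.$$

Substituting them in (2) gives

$$\log F_\nu(X)=\frac{\operatorname{tr}X}{\nu}+\frac{\theta(\operatorname{tr}X)^2-\nu\operatorname{tr}X^2}{2\nu^2(\nu+1)(\nu-\theta)}+O(\|X\|^3).$$

The denominator of the quadratic term is positive because $\nu>\theta(m-1)\ge\theta$. At $X=sI$, its numerator is $m(\theta m-\nu)s^2$. If $\nu<\theta m$, then $\log F_\nu(sI)$ is strictly convex for small $s>0$. ∎

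## APPENDIX B
### PROOF OF LEMMA 3

Since $D_r$ is continuous in $r$, it suffices to treat $r>0$. Let $L(x)=\log D_r(a,x)$, and let subscripts on $L$ denote partial derivatives. By Lemma 2(c),

$$L_{ij}\ge0,\qquad i\ne j.\tag{12}$$

We next find a formula for $\sum_jL_j$. For scalars $u,t>0$, put $\psi_r(u,t)=u^r\phi_r(ut)$. Termwise integration and differentiation give

$$\psi_r(v,t)=\int_0^v\psi_{r-1}(u,t)\,du,$$

$$\partial_t\psi_r(v,t)=\psi_{r+1}(v,t)=\int_0^v(v-u)\psi_{r-1}(u,t)\,du.$$

Therefore the function

$$\Psi_s(v,t)=\int_0^ve^{s(v-u)}\psi_{r-1}(u,t)\,du$$

satisfies $\Psi_0=\psi_r$ and $\partial_s\Psi_s|_{s=0}=\partial_t\psi_r$. Differentiating a determinant column by column, and using $\det[\psi_r(a_i,x_j)]=D_r(a,x)\prod_ia_i^r$, we obtain

$$\sum_jL_j(x)=\frac{\partial}{\partial s}\log\det[\Psi_s(a_i,x_j)]\Big|_{s=0}.\tag{13}$$

Put $a_{m+1}=0$ and $\mathcal B=\prod_{i=1}^m(a_{i+1},a_i)$. In the last determinant, take the factor $e^{sa_i}$ out of row $i$, and then subtract from each row the one below it. Multilinearity gives

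$$\det[\Psi_s(a_i,x_j)]=\int_{\mathcal B}e^{s(|a|-|u|)}D_{r-1}(u,x)\prod_iu_i^{r-1}\,du.\tag{14}$$

Every $u\in\mathcal B$ is strictly decreasing, and $r-1>-1$, so the integrand is positive and integrable. Let $E_x$ denote expectation under the probability density on $\mathcal B$ proportional to $D_{r-1}(u,x)\prod_iu_i^{r-1}$. By (13) and (14),

$$\sum_jL_j(x)=|a|-E_x|u|.\tag{15}$$

By Lemma 2(c), $D_{r-1}(u,x)$ is MTP$_2$ in all its $2m$ variables. In particular, the density defining $E_x$ is MTP$_2$. Moreover, if $x\le x'$ coordinatewise, the ratio

$$\rho(u)=\frac{D_{r-1}(u,x')}{D_{r-1}(u,x)}$$

is nondecreasing in $u$. This ratio is integrable under $E_x$, and $|u|$ is bounded. Lemma 2(b) therefore gives

$$E_{x'}|u|=\frac{E_x[\,|u|\,\rho(u)]}{E_x\,\rho(u)}\ge E_x|u|.$$

So (15) is nonincreasing in each $x_i$, that is,

$$\sum_jL_{ij}\le0,\qquad 1\le i\le m.\tag{16}$$

Finally, for every $v\in\mathbb R^m$, (12) and (16) yield

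$$\sum_{i,j}L_{ij}v_iv_j=\sum_i\Bigl(\sum_jL_{ij}\Bigr)v_i^2-\sum_{i<j}L_{ij}(v_i-v_j)^2\le0.$$

Hence $L$ is concave. ∎

## APPENDIX C
### PROOF OF LEMMA 4

For an integer $t$, let $y-t$ denote the vector with entries $y_j-t$. Shifting the summation index in (10) and applying the Cauchy–Binet formula, we get

$$w(y-t)=\frac{e^{-|a|}\Delta(y)}{\Delta(a)\,(a_1\cdots a_m)^{t}}\sum_{l_1>\dots>l_m}\det[a_i^{l_j}]\,\det[\pi_b(l_i-y_j)]\prod_{j}\frac1{(l_j-t)!}.\tag{17}$$

Every term is nonnegative, so $w\ge0$.

(a) Put $r=n-m$. Take a Poisson process of unit rate and, independently of it, Poisson variables $L_i$ with means $a_i$. Let $N_b$ be the number of arrivals in $[0,b]$. Let $T_i$ be the time of arrival number $r+L_i+1$, and put $V_i=L_i-N_b$. Then $T_i$ has density $x^re^{-a_i-x}\phi_r(a_ix)$, which forms row $i$ of the determinant in (6). The mass function of $V_i$ forms row $i$ of the determinant in (10).

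The events $T_i>b$ and $V_i\ge-r$ coincide. On this event, given $L_i$ and $N_b$, the excess $T_i-b$ has the gamma distribution with shape $V_i+r+1$. Hence, for every integer $j\ge0$,

$$E\bigl[(T_i-b)^j\mathbf 1_{\{T_i>b\}}\bigr]=E\bigl[(V_i+r+1)_j\mathbf 1_{\{V_i\ge-r\}}\bigr].$$

The same identity holds without the indicators. Indeed, $E(1-s)^{N_b}=e^{-sb}$, so for $|s|<1$,

$$Ee^{s(T_i-b)}=e^{-sb}E(1-s)^{-(r+L_i+1)}=E(1-s)^{-(V_i+r+1)},$$

and we may compare Taylor coefficients at $s=0$. Combining the two identities gives, for every $\zeta>0$,

$$E\bigl[\zeta^{\mathbf 1\{T_i>b\}}(T_i-b)^j\bigr]=E\bigl[\zeta^{\mathbf 1\{V_i\ge-r\}}(V_i+r+1)_j\bigr].\tag{18}$$

Both $(x-b)^j$ and $(y+r+1)_j$ are monic polynomials of degree $j$. Thus

$$\Delta(x)=\det[(x_i-b)^{m-j}],\qquad \Delta(y)=\det[(y_i+r+1)_{m-j}].$$

We insert these in (6) and (10), and use (18) together with the continuous and discrete Cauchy–Binet formulas. This gives

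$$\begin{aligned}E\,\zeta^{\#\{j:\lambda_j>b\}}&=\frac1{\Delta(a)}\det\Bigl[E\,\zeta^{\mathbf 1\{T_i>b\}}(T_i-b)^{m-j}\Bigr]\\&=\frac1{\Delta(a)}\det\Bigl[E\,\zeta^{\mathbf 1\{V_i\ge-r\}}(V_i+r+1)_{m-j}\Bigr]\\&=\sum_yw(y)\,\zeta^{\#\{j:y_j\ge-r\}}.\end{aligned}$$

Taking $\zeta=1$ shows that $w$ has total mass one. The two counts then have the same distribution. They are at least $k$ exactly when $\lambda_k>b$ and $Y_k\ge-r$, respectively, which proves (a).

(b) Every factor in (17) is MTP$_2$ as a function of $(l,y,t)\in\mathbb Z^{2m+1}$:

- For the two determinants, this is Lemma 2(c).
- For $1/(l_j-t)!$, it follows from the total positivity of that kernel.
- For $\Delta(y)$, it follows from $\partial_{y_i}\partial_{y_j}\log(y_i-y_j)>0$ on $y_i>y_j$.
- The remaining factor depends on $t$ alone.

We sum over $l$ and over all $y_j$ with $j\ne k$. Writing $p$ for the mass function of $Y_k$, Lemma 2(a) shows that $(y_k,t)\mapsto p(y_k-t)$ is MTP$_2$. For integers $i<j$, we apply this to the points $(i+1,1)$ and $(j,0)$ and obtain

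$$p(i)\,p(j)\le p(i+1)\,p(j-1).$$

Hence $p$ is log-concave. ∎

## APPENDIX D
### PROOF OF THEOREM 7

For $X\succ0$, let $h(X)=(\nu-d)\log\det X+\log F_\nu(AX)$. By (4),

$$\frac{\mathbf Q_\nu(A,B)}{f_\nu(A,B)}=\int_{\mathbb S_+}e^{-\operatorname{tr}S+h(B+S)-h(B)}\,dS.\tag{19}$$

The function $h$ is nondecreasing for the order $\preceq$, because the zonal polynomials have nonnegative coefficients. It is concave by Theorem 1. Its gradient $V=\nabla h(B)$ is therefore positive semidefinite, and

$$0\le h(B+S)-h(B)\le\operatorname{tr}VS,\qquad S\in\mathbb S_+.\tag{20}$$

The left inequality, with (9) and (19), gives the lower bound in (11).

For the upper bound we estimate $\operatorname{tr}V$. Since $\nu\ge d$, we have $(\nu)_\kappa\ge\prod_i\kappa_i!\ge|\kappa|!/m^{|\kappa|}$. Hence, for $X\in\mathbb S_+$,

$$F_\nu(X)\le\sum_{j\ge0}\frac{(m\operatorname{tr}X)^j}{(j!)^2}\le e^{2\sqrt{m\operatorname{tr}X}}.$$

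The function $s\mapsto\log F_\nu(sAB)$ is concave and vanishes at $s=0$. Its derivative at $s=1$ is thus at most $\log F_\nu(AB)$. It follows that

$$\lambda_{\min}(B)\operatorname{tr}V\le\operatorname{tr}VB=\frac{d}{ds}h(sB)\Big|_{s=1}\le m(\nu-d)+2\sqrt{m\operatorname{tr}AB},$$

so $\operatorname{tr}V\le\eta$. If $\eta<1$, then $I-V\succ0$ and $\det(I-V)\ge1-\operatorname{tr}V\ge1-\eta$. By (9) and (20), the integral in (19) is at most

$$\Gamma_m(d)\det(I-V)^{-d}\le\Gamma_m(d)(1-\eta)^{-d}.\qquad ∎$$
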